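# Exact limits on scaling crossovers in helium and other relaxation sequences

Claude

*Autonomous unpublished manuscript*

**Abstract**

A crossover in the detrended fluctuation analysis (DFA) of spring helium has been read as a sign of seismic forcing. Unforced relaxation also produces crossovers, so one needs to know which crossovers it cannot produce. We answer this for all superpositions of relaxation processes, a class that includes every finite-variance observable of a reversible Markov process. The key result is that the expected squared fluctuation of a first-order autoregression is strictly totally positive in the window size and the relaxation coefficient. This holds at all integer window sizes and for every detrending order. From it we obtain the exact set of attainable pairs of short-range and long-range exponents. A single reservoir gives the sharpest possible crossover. At large windows, a fall of the local exponent from 1.39 to 0.67, the values reported for helium, requires more than a 25-fold increase of scale. We also give a test of the criterion that is valid for Gaussian records of any length.

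**Keywords:** Scaling, DFA, Crossover, Helium, Total positivity

# 1. Introduction

A geochemical signal can indicate crustal forcing only if an undisturbed system would not have produced it. Das et al. (2009) found two DFA exponents in a helium record, about 1.39 at short scales and 0.67 at long scales, and proposed the crossover between them as a possible earthquake precursor. Scaling analysis has since been applied to other precursory gas records (Chaudhuri et al., 2013; Alam et al., 2019). The present study replaces the qualitative reading of a crossover by a necessary and sufficient condition on the two exponents.

## 1.1 Physical Setting of the Spring

The record of Das et al. (2009) consists of three months of hourly measurements at Bakreswar, India, or about 2100 values. Before reaching the surface, such gas is stored in fractures and aquifers. The simplest model of one well-mixed reservoir with random input is the autoregression

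$$x(k)=\varphi\,x(k-1)+\varepsilon(k),\qquad 0\le\varphi\le1, \tag{1}$$

where $\varepsilon$ is white noise of unit variance. The case $\varphi=0$ represents measurement noise and $\varphi=1$ a random-walk drift. Since the number of reservoirs and their residence times are unknown, we allow arbitrary superpositions of (1).

## 1.2 Detrended Fluctuation Analysis

DFA is due to Peng et al. (1994). Crossovers can be caused by trends (Hu et al., 2001) and by spikes (Chen et al., 2002), and short memory can imitate long memory (Maraun et al., 2004). The crossover of a single relaxation process was analysed by Ignaccolo et al. (2010) and by Höll and Kantz (2015a). The expected fluctuation has been expressed through the autocovariance, the variogram and the spectrum (Höll and Kantz, 2015b; Løvsletten, 2017; Kiyono, 2015). Meyer and Kantz (2019) inferred time scales by fitting autoregressive fluctuation functions, and Sikora et al. (2020) studied the sampling distribution for Gaussian processes.

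These works compute or fit the curve of a specified model. To our knowledge, none determines which crossovers are possible when the relaxation times are arbitrary. This paper does so. It uses classical facts on orthogonal polynomials (Szegő, 1975) and the classical method of deriving extremal bounds from total positivity (Karlin and Studden, 1966; Karlin, 1968). The new step is to prove total positivity for the exact discrete DFA kernel.

# 2. Methodology

Let $y(k)=\sum_{i\le k}[x(i)-\bar x]$ be the profile of a record of length $N$. Fix a detrending order $q\ge1$; Das et al. used $q=1$. For $m\ge q+2$, divide the profile into $\lfloor N/m\rfloor$ disjoint windows of $m$ points and subtract the least-squares polynomial of degree $q$ in each. Let $F^2(m)$ be the mean squared residual, and put $\Phi(m)=\mathrm E F^2(m)$.

A *range* $R$ is a finite set of at least two window sizes. The exponent $\alpha_R(\Phi)$ is the least-squares slope of $\frac12\ln\Phi(m)$ against $\ln m$ over $R$. It is a weighted average of the slopes between consecutive members of $R$. Indeed, with $u_j=\ln m_j$, summation by parts gives weights proportional to

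$$(u_{j+1}-u_j)\sum_{l>j}(u_l-\bar u)>0. \tag{2}$$

**Passive sequences.** Write $K(m,\varphi)=K_\varphi(m)$ for the function $\Phi$ of process (1). We call a sequence *passive* if its increments have mean zero and

$$\mathrm E[x(k+j)-x(k)]^2=\int_{[0,1]}\frac{2(1-\varphi^j)}{1-\varphi^2}\,d\mu(\varphi),\qquad j\ge1, \tag{3}$$

for a finite, nonzero, positive measure $\mu$. The integrand is the variogram of (1), and equals $j$ at $\varphi=1$. DFA residuals are linear in the increments of $x$, so

$$\Phi(m)=\int K(m,\varphi)\,d\mu(\varphi). \tag{4}$$

The class is closed under uncorrelated sums. Apart from sequences constant in time, it contains the following.

- *Equilibrium signals.* Sample a stationary, reversible, continuous-time Markov process at equal intervals. Its transition operator $P$ is self-adjoint and nonnegative definite. By the spectral theorem, every finite-variance observable, linear or not, has autocovariance $\int_{[0,1]}\varphi^{|j|}d\nu$. This gives (3) with $d\mu=(1-\varphi^2)d\nu$.
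- *The same signals with peaks deleted.* Let $A$ be the set of states where the observable lies within fixed limits, such as $\pm2\sigma$ about its mean, and let $B$ be the complement. The stationary chain watched only on $A$ has transition operator $P_{AA}+\sum_{k\ge0}P_{AB}P_{BB}^kP_{BA}$. Every term is self-adjoint and nonnegative definite, so the same argument applies.
- *Random spikes with exponential recovery.* These are (1) with an input that is usually zero.
- *Fractionally integrated noise of order $0<d<1$.* Put $s=4\sin^2(\omega/2)$ and $\lambda=(1-\varphi)^2/\varphi$. The spectrum of (1) is proportional to $1/(s+\lambda)$, and $s^{-d}$ is proportional to $\int_0^\infty\lambda^{-d}(s+\lambda)^{-1}d\lambda$.

**Frequency response.** Let $\rho(m,s)$ be the residual sum of squares of the vector $(e^{\mathrm ik\omega})_{k=0}^{m-1}$ after detrending. Define the central factorial

$$t^{[p]}=\prod_{l=0}^{p-1}\Big(t-\frac{p-1}2+l\Big),$$

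and let $C_n^{(a)}$ denote the Gegenbauer polynomials.

**Lemma 1.** *We have*

$$\rho(m,s)=\sum_{k\ge q+1}\gamma_k\,m^{[2k+1]}s^k,\qquad
\gamma_k=\frac{(-1)^{k-q-1}(q+1)\,k!\,(k-1)!}{(2k+1)!\,(k-q-1)!\,(k+q+1)!}. \tag{5}$$

*Proof.* The orthogonal polynomials on $\{0,\dots,m-1\}$ are $n!\,\Delta^n\big[\binom kn\binom{k-m}n\big]$, where $\Delta$ is the forward difference in $k$. Their squared norms are $m^{[2n+1]}/(2n+1)$ (Szegő, 1975, §2.8). Sum by parts $n$ times and use

$$C^{(n+1)}_M(\cos\theta)=\sum_{j=0}^M\binom{n+j}n\binom{n+M-j}n e^{\mathrm i(M-2j)\theta},\qquad M=m-1-n.$$

The squared norm of the component of degree $n$ of our vector is then

$$V_n=\frac{(2n+1)\,n!^2}{m^{[2n+1]}}\,s^n\big[C_M^{(n+1)}(\cos\tfrac\omega2)\big]^2.$$

Clausen's identity states that

$$\big[C_M^{(a)}(\cos\theta)/C_M^{(a)}(1)\big]^2={}_3F_2\big(-M,M+2a,a;\,2a,a+\tfrac12;\,\sin^2\theta\big).$$

Since $C_M^{(n+1)}(1)=m^{[2n+1]}/(2n+1)!$, it gives

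$$V_n=(2n+1)\sum_{k=n}^{m-1}\frac{(-1)^{k-n}\,k!^2\,m^{[2k+1]}s^k}{(2k+1)!\,(k-n)!\,(k+n+1)!}.$$

Now $\rho=\sum_{n=q+1}^{m-1}V_n$. For fixed $k$, put $\tau_n=n/[(k-n)!(k+n)!]$ and $\tau_{k+1}=0$. Then

$$\tau_n+\tau_{n+1}=\frac{k(2n+1)}{(k-n)!\,(k+n+1)!}.$$

The alternating sum over $n$ therefore telescopes, leaving (5). ∎

The next lemma shows that this response arises from Gegenbauer polynomials by repeated summation with positive weights. Let $\Sigma$ be the partial-sum matrix, $(\Sigma f)(i)=\sum_{l=0}^if(l)$.

**Lemma 2.** *There is a matrix $W=D_0\Sigma D_1\Sigma\cdots\Sigma D_{q+4}$, with positive diagonal factors $D_r$ independent of $\omega$, such that*

$$\rho(q+2+j,s)=s^{q+1}\sum_{i=0}^jW_{ji}\,C^{(q)}_{2i}(\cos\tfrac\omega2),\qquad j\ge0. \tag{6}$$

*Proof.* Define

$$(T_af)(t)=\frac{(t+\frac a2)f(t+\frac12)-(t-\frac a2)f(t-\frac12)}t.$$

Because $(t\pm\frac12)^{[p]}=(t\pm\frac p2)\,t^{[p-1]}$, we have

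$$T_a\,t^{[p]}=(a+p)\,t^{[p-1]}. \tag{7}$$

Put $a_r=\max(2q+1-r,\,q+1)$. Replace $m$ by $t$ in (5) and apply $T_{a_0},\dots,T_{a_{q+3}}$ in turn, term by term. Let $f_r(i)$ be the result after $r$ steps, evaluated at $t=q+2+i-r/2$.

At that point the factors of $t^{[2k+1-r]}$ are the integers from $q+2+i-k$ to $q+2+i+k-r$. Terms with $k>q+1+i$ therefore vanish. Thus all sums are finite, and $f_r(-1)=0$ for $r\le q+3$.

With $t=q+2+i-(r+1)/2$, the definition of $T_{a_r}$ reads

$$(t+\tfrac{a_r}2)f_r(i)=(t-\tfrac{a_r}2)f_r(i-1)+t\,f_{r+1}(i),\qquad i\ge0.$$

Here $t\ge q/2>0$, and $t-a_r/2\ge i-\frac12>0$ for $i\ge1$. Solving the recurrence gives $f_r=D\Sigma D'f_{r+1}$ with positive diagonal matrices $D,D'$.

It remains to identify $f_{q+4}$. By (7), term $k$ has been multiplied by

$$2^{q+1}\frac{(k+q+1)!}{k!}\,(2k+1)(2k)(2k-1).$$

Writing $k=q+1+l$, we obtain

$$\begin{aligned}
f_{q+4}(i)&=2^{q+1}(q+1)s^{q+1}\sum_{l=0}^i\frac{(q+l)!\,(i+q+l-1)!}{(2q+2l)!\,l!\,(i-l)!}(-s)^l\\
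&=\frac{2^{q+1}(q+1)!\,(i+q-1)!}{(2q)!\,i!}\,s^{q+1}\,{}_2F_1\big(-i,i+q;q+\tfrac12;\tfrac s4\big).
\end{aligned}$$

The hypergeometric factor equals $C_{2i}^{(q)}(\cos\frac\omega2)/C_{2i}^{(q)}(1)$. Since $f_0(j)=\rho(q+2+j,s)$, this proves (6). ∎

# 3. Results and Discussion

**Theorem 1 (strict total positivity).** *For every $q\ge1$, every $n\ge1$, all integers $q+2\le m_1<\dots<m_n$ and all $0\le\varphi_1<\dots<\varphi_n\le1$,*

$$\det\big[K(m_a,\varphi_b)\big]_{a,b=1}^n>0.$$

*Proof.* *Step 1: an integral representation.* The spectral representation of the increments of (1) gives

$$mK(m,\varphi)=\frac1{2\pi}\int_{-\pi}^{\pi}\frac{\rho(m,s)}{s\,[(1-\varphi)^2+\varphi s]}\,d\omega.$$

This is continuous on $0\le\varphi\le1$, because $\rho=O(s^{q+1})$ and the bracket is at least $s/4$.

For $\varphi=e^{-2\eta}>0$, put $z=\cosh\eta$ and $v=\cos(\omega/2)$. The bracket becomes $4\varphi(z^2-v^2)$. Lemma 2 and the evenness of $C_{2i}^{(q)}$ give, for $m=q+2+j$,

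$$mK(m,\varphi)=\frac{4^{q-1}}{\pi\varphi z}\sum_{i=0}^jW_{ji}Q_i(z),\qquad
Q_i(z)=\int_{-1}^1\frac{C_{2i}^{(q)}(v)(1-v^2)^{q-1/2}}{z-v}\,dv. \tag{8}$$

Rodrigues' formula and $2i$ integrations by parts show that $Q_i(z)$ is a positive constant times

$$\int_{-1}^1\frac{(1-v^2)^{2i+q-1/2}}{(z-v)^{2i+1}}\,dv.$$

Hence $Q_i$ is continuous on $[1,\infty)$ and is asymptotic to a positive multiple of $z^{-2i-1}$. All its derivatives vanish at infinity.

Differentiate the last integral $q$ times. Up to a positive constant and the sign $(-1)^q$, the result is what Rodrigues' formula for the Chebyshev polynomial of degree $2i+q$ gives for

$$\int_0^\pi\frac{\cos(2i+q)\theta}{z-\cos\theta}\,d\theta=\frac{\pi e^{-(2i+q)\eta}}{\sinh\eta}.$$

Consequently

$$(-1)^qQ_i^{(q)}(z)=c_i\,\frac{\varphi^{\,i+q/2}}{\sinh\eta},\qquad c_i>0,\quad z>1. \tag{9}$$

*Step 2: sign changes.* Write $\operatorname{sc}(e)$ for the number of sign changes of a nonzero, finitely supported sequence $e$. Its tail sums $b_i=\sum_{l\ge i}e_l$ satisfy

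$$\operatorname{sc}(b)\le\operatorname{sc}(e),\qquad\text{with strict inequality if }b_0=0. \tag{10}$$

Indeed, if $b$ alternates in sign at $i_0<\dots<i_r$, so do the block sums $b_{i_0}-b_{i_1},\dots,b_{i_{r-1}}-b_{i_r},b_{i_r}$ of $e$. If $b_0=0$, the initial block sum $-b_{i_0}$ adds one more alternation.

*Step 3: counting zeros.* Let $g(\varphi)=\sum_je_j\,(q+2+j)K(q+2+j,\varphi)$. We claim that $g$ has at most $\operatorname{sc}(e)$ zeros in $[0,1]$.

By (8), for $\varphi>0$ the function $g$ is a positive factor times $h(z)=\sum_id_iQ_i(z)$, where $d=W^{\mathsf T}e\ne0$. The matrix $\Sigma^{\mathsf T}$ forms tail sums. So (10) gives $\operatorname{sc}(d)\le\operatorname{sc}(e)$, strictly if $d_0=0$.

By (9) and Descartes' rule of signs, $h^{(q)}$ has at most $\operatorname{sc}(d)$ zeros in $(1,\infty)$. Since $h$ and its derivatives vanish at infinity, Rolle's theorem shows that $h$ has at most $\operatorname{sc}(d)$ zeros in $[1,\infty)$. Finally, letting $\varphi\to0$ in (8) shows that $g(0)$ is a positive multiple of $d_0$. This proves the claim.

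*Step 4: the determinant.* A nontrivial combination of $n$ rows has at most $n-1$ zeros, so the determinant never vanishes. By continuity, its sign is the same for all ordered choices of the $\varphi_b$.

Take $\varphi_b=\epsilon^{n+1-b}$ with $\epsilon$ small. For $i_1<\dots<i_n$, the diagonal term dominates $\det[Q_{i_a}(z_b)]$, which is therefore positive. All minors of $W$ are nonnegative, since those of its factors are. The Cauchy–Binet formula applied to the finite sum (8) now shows that our determinant is nonnegative. Being nonzero, it is positive. ∎

We now determine all passive crossovers. Fix ranges $R$ and $R'$ with $\max R\le\min R'$.

By the case $n=2$, the ratio $K_\varphi(m')/K_\varphi(m)$ increases strictly with $\varphi$ when $m<m'$. By (2), so does every exponent of $K_\varphi$. Likewise, every exponent of

$$M_\beta=(1-\beta)K_0+\beta K_1,$$

which describes white noise plus drift, increases strictly with $\beta\in[0,1]$. For $\alpha_R(K_0)\le a\le\alpha_R(K_1)$ there are thus unique $\varphi$ and $\beta$ with $\alpha_R(K_\varphi)=\alpha_R(M_\beta)=a$. Define the continuous increasing functions

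$$L(a)=\alpha_{R'}(K_\varphi),\qquad U(a)=\alpha_{R'}(M_\beta).$$

**Theorem 2 (the attainable crossovers).** *A pair $(a,b)$ equals $(\alpha_R(\Phi),\alpha_{R'}(\Phi))$ for some passive sequence if and only if*

$$\alpha_R(K_0)\le a\le\alpha_R(K_1)\qquad\text{and}\qquad L(a)\le b\le U(a).$$

*Equality $b=L(a)$ holds only for a single reservoir. Every attainable pair with $b<U(a)$ is produced by one stationary reservoir plus white noise.*

*Proof.* By (4), each ratio $\Phi(m')/\Phi(m)$ is an average of the ratios $K_\varphi(m')/K_\varphi(m)$. This gives the bounds on $a$.

For $m_1<m_2<m_3$, associate with $\Phi$ the point

$$(X,Z)=\big(\Phi(m_1)/\Phi(m_2),\ \Phi(m_3)/\Phi(m_2)\big).$$

By Theorem 1 with $n=2$, the points of the functions $K_\psi$, $0\le\psi\le1$, form the graph of a strictly decreasing function $Z=G(X)$. By the case $n=3$, $G$ is strictly convex. The points of the $M_\beta$ form the chord joining its ends.

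The point of a passive $\Phi$ is an average of points on the graph, with weights proportional to $K(m_2,\psi)\,d\mu(\psi)$. It therefore lies between graph and chord. It lies on the graph only if $\mu$ has a single atom and no other mass.

Choose $\varphi$ with $\alpha_R(K_\varphi)=a$, and put $h=\Phi/K_\varphi$. Let $(X_\varphi,Z_\varphi)$ be the point of $K_\varphi$. If $X\le X_\varphi$, then $Z\ge G(X)\ge Z_\varphi$. In other words,

$$h(m_2)\ge h(m_1)\quad\Longrightarrow\quad h(m_3)\ge h(m_2), \tag{11}$$

and the conclusion is strict unless $\mu$ is concentrated at $\varphi$.

The regression slope of $\ln h$ over $R$ is zero. By (2), the premise of (11) holds for some consecutive $m_1,m_2\in R$. Repeated use of (11) shows that $h$ is nondecreasing from $m_2$ onwards, and in particular on $R'$. Hence $b\ge L(a)$, with the stated case of equality.

For the upper bound, put $h=\Phi/M_\beta$ with $\alpha_R(M_\beta)=a$. The chord is decreasing and the point of $\Phi$ lies on or below it. So (11) holds with both inequalities reversed, and the same argument gives $b\le U(a)$.

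Conversely, at either endpoint value of $a$ we have $L(a)=U(a)$, attained by $K_0$ or $K_1$. Otherwise $0<\varphi<1$. For each $\psi\in[\varphi,1]$, exactly one convex combination of $K_0$ and $K_\psi$ has exponent $a$ on $R$, and it depends continuously on $\psi$. Its exponent on $R'$ is $L(a)$ at $\psi=\varphi$ and $U(a)$ at $\psi=1$. Every value in $[L(a),U(a))$ is therefore attained with $\psi<1$. ∎

The lower bound has a simple reading. Convert each exponent into the relaxation time of the single reservoir that matches it. For a passive sequence, this apparent time never decreases with scale. This is the DFA counterpart of the familiar monotonicity of the apparent decay rate of a sum of exponentials.

Theorem 2 also shows that a pair of exponents inside the region is no evidence of anomalies or long memory, since a Gaussian sequence with exponentially decaying correlations reproduces it exactly. A pair below $L$ excludes every passive model at once.

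**The helium exponents.** For $q=1$, the $j$th diagonal of the matrix projecting onto straight lines has sum $2-4j/m+2(j^3-j)/(m^3-m)$. Multiplying by $\mathrm{Var}\sum_{k=1}^jx(k)$ and summing over $1\le j<m$ gives $mK$.

For $0<\varphi<1$, put $c=(1+\varphi)/(1-\varphi)$ and $\lambda=(1-\varphi)^2/\varphi$. The variance is proportional to $c\lambda j/2-1+\varphi^j$. Summing the geometric series recovers the single-reservoir curve (cf. Höll and Kantz, 2015a), up to a factor independent of $m$:

$$mK\ \propto\ \frac{c\lambda(m^2-4)}{30}-\frac m2+c-\frac4{m\lambda}
+\frac{12/\lambda-\varphi^m(2m^2+4+6cm+12/\lambda)}{\lambda(m^3-m)}. \tag{12}$$

Call $\alpha(m)=\alpha_{\{m,m+1\}}(\Phi)$ the local exponent.

**Corollary 1.** *Let $q=1$. There is an absolute constant $m_0$ such that, for every passive sequence and every $m\ge m_0$, the inequality $\alpha(m)\ge1.39$ implies $\alpha(m')>0.67$ for all $m\le m'\le25m$. The factor 25 cannot be replaced by 27.*

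*Proof.* Put $\varphi=e^{-\kappa}$ and $u=\kappa m$. As $\kappa\to0$, the right side of (12), divided by $m$, tends to

$$f(u)=\frac u{15}-\frac12+\frac2u-\frac4{u^2}+\frac{12}{u^4}-e^{-u}\Big(\frac2{u^2}+\frac{12}{u^3}+\frac{12}{u^4}\Big).$$

The convergence is locally uniform for $\operatorname{Re}u>0$, so derivatives converge too. The local exponent of $K_\varphi$ thus tends to $A(u)=uf'(u)/(2f(u))$, uniformly on compact subsets of $u>0$. By Theorem 1, $A$ is nonincreasing. Substitution gives, to three decimals,

$$A(0.80)=1.391,\quad A(0.82)=1.389,\quad A(20.5)=0.674,\quad A(21.6)=0.666.$$

For large $m$, the reservoir with $\kappa=0.82/m$ has local exponent below 1.39 at $m$ and above 0.67 up to $25m$. Theorem 2 and the monotonicity of $L$ give the first assertion. The reservoir with $\kappa=0.80/m$ gives the second. ∎

No limit is needed once the windows are specified. The text of Das et al. (2009) does not state the fitted ranges, so we take octave windows from 4 h to 512 h, about a quarter of the record.

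**Corollary 2.** *Let $q=1$, and split the windows $4,8,\dots,512$ into $R=\{4,\dots,m_*\}$ and $R'=\{m_*,\dots,512\}$ at any interior member $m_*$. Every passive sequence with $\alpha_R\ge1.39$ has $\alpha_{R'}>0.70$.*

*Proof.* Substitution in (12) gives the following slopes between consecutive windows.

| $\varphi$ | 4–8 | 8–16 | 16–32 | 32–64 | 64–128 | 128–256 | 256–512 |
|---|---|---|---|---|---|---|---|
| 0.80 | 1.333 | 1.183 | 1.010 | 0.822 | 0.678 | 0.592 | 0.547 |
| 0.90 | 1.426 | 1.329 | 1.210 | 1.034 | 0.840 | 0.689 | 0.598 |
| 0.96 | 1.482 | 1.426 | 1.371 | 1.267 | 1.106 | 0.910 | 0.738 |

For a range of $n$ octaves, the weights (2) are proportional to $j(n+1-j)$. The resulting exponents are:

| $m_*$ | 8 | 16 | 32 | 64 | 128 | 256 |
|---|---|---|---|---|---|---|
| $\varphi$ | 0.80 | 0.90 | 0.90 | 0.90 | 0.96 | 0.96 |
| $\alpha_R(K_\varphi)$ | 1.333 | 1.377 | 1.322 | 1.254 | 1.338 | 1.274 |
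| $\alpha_{R'}(K_\varphi)$ | 0.793 | 0.868 | 0.785 | 0.707 | 0.824 | 0.738 |

In each column the first exponent is below 1.39 and the second is above 0.70. Apply Theorem 2 and the monotonicity of $L$. ∎

On these ranges, therefore, no passive sequence has the exponents $(1.39,0.67)$.

**Finite records.** The results so far concern the expected curve $\Phi$. The next bound controls sampling error uniformly in $\mu$.

**Theorem 3.** *For a Gaussian passive sequence, any $q\ge1$ and $n=\lfloor N/m\rfloor\ge1$, the probabilities $\Pr\{F^2(m)\ge t\Phi(m)\}$ for $t>1$ and $\Pr\{F^2(m)\le t\Phi(m)\}$ for $0<t<1$ are at most*

$$\exp\Big[-\frac n4\,(t-1-\ln t)\Big]. \tag{13}$$

*Proof.* The increments of (1) have variance $2/(1+\varphi)$, and covariance $-(1-\varphi)\varphi^{j-1}/(1+\varphi)$ at lag $j\ge1$. Integrating over $\mu$ shows that the covariance matrix $\Gamma$ of the increments of $x$ is diagonally dominant.

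Let $\Gamma_0$ be its block-diagonal part, with one block per window. The matrix $2\Gamma_0-\Gamma$ has the same diagonal as $\Gamma$ and the same off-diagonal absolute values. It is thus diagonally dominant, and $\Gamma\le2\Gamma_0$ as quadratic forms.

The residuals in each window depend only on the increments in that window, and their covariance matrix has trace $m\Phi(m)$. Hence the covariance matrix of all residuals has eigenvalues at most $2m\Phi(m)$, with sum $nm\Phi(m)$. It follows that

$$F^2/\Phi=\sum_jw_j\xi_j^2,\qquad\sum_jw_j=1,\qquad0\le w_j\le2/n,$$

with independent standard normal $\xi_j$. Convexity of $w\mapsto-\ln(1-2\theta w)$ gives

$$\mathrm E\,e^{\theta F^2/\Phi}\le(1-4\theta/n)^{-n/4},\qquad\theta<n/4.$$

Markov's inequality with $\theta=n(1-1/t)/4$ gives (13) in both cases. ∎

This yields a test. If $R\cup R'$ contains $J$ windows, choose $t_m^-<1<t_m^+$ so that (13) equals $\delta/(2J)$. With probability at least $1-\delta$,

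$$F^2(m)/t_m^+\le\Phi(m)\le F^2(m)/t_m^-$$

at all $J$ windows. Reject passivity if no curve within these limits has its exponents in the region of Theorem 2. For every Gaussian passive sequence and every $N$, the probability of false rejection is at most $\delta$. The limits shrink as $N\to\infty$, and the region is closed. The test therefore rejects with probability tending to one whenever $F^2\to\Phi$ in probability and the true pair lies outside the region.

We have not reanalysed the Bakreswar measurements, and Corollary 2 does not by itself show that the spring was forced. The published exponents are sample values, their fitted ranges may differ from ours, and the record holds only four disjoint windows of 512 h. Periodic inputs such as tides, or the singular-value filter applied to the data, can also take a sequence outside the passive class.

# 4. Conclusion

The DFA kernel of a relaxation process is strictly totally positive at all window sizes and detrending orders. This fixes exactly which pairs of exponents a superposition of such processes can produce. A single reservoir gives the lower boundary, and white noise plus drift gives the upper one.

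For helium monitoring, the mere presence of a crossover is compatible with an undisturbed spring, whether or not the peaks are removed. What can be tested is whether the crossover is sharper than that of a single reservoir. The reported exponents, taken at face value on adjacent octave ranges, pass that limit. A statistically confirmed violation would exclude all passive models, although attributing it to an earthquake would need independent evidence.
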